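\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\norm}{Norm}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Semistable curves and complex multiplication]{On Non-surjective mod $p$
Representations of Semistable Elliptic Curves over Real Fields}
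\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, Serre's uniformity, Galois representation,
isogeny character, complex multiplication}
\subjclass[2020]{Primary 11F80, Secondary 11G05, 11G15}

\begin{abstract}
Let $K$ be a number field with a real embedding, and $S$ a finite set of its
primes. Let $E/K$ be an elliptic curve that is semistable outside $S$. We show
that, for $p$ beyond an effective bound depending only on $K$ and $S$, the
mod $p$ representation of $E$ is either surjective or isomorphic to that of a
CM curve from an explicit finite list. For totally real $K$ this is a theorem
of Anni and Siksek, proved using Merel's torsion bound, modularity lifting and
level lowering. We keep Merel's bound, and replace the rest by Artin
reciprocity and a twist of a CM curve.
\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be an elliptic curve over a number field $K$, and let $p$ be a prime.
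The group $G_K=\Gal(\Qbar/K)$ acts on $E[p]$, and we denote the resulting
representation by
\[
\rhobar_{E,p}\;:\;G_K\rightarrow \Aut(E[p])\cong\GL_2(\F_p).
\]
Throughout, complex multiplication (CM) means complex multiplication
over $\Qbar$. For a fixed curve, the large primes are understood.

\begin{thm}[Serre {\cite[Th\'eor\`eme 2]{Serre}}]
If $E$ does not have CM, then $\rhobar_{E,p}$ fails to be surjective for only
finitely many $p$.
\end{thm}

Serre asked \cite[\S4.3]{Serre} whether these primes can be bounded in terms
of $K$ alone. Over $\Q$, Borel images were dealt with by Mazur \cite{Mazur},
and normalizers of split Cartan subgroups by Bilu, Parent and Rebolledo
\cite{BPR}. \c{T}urca\c{s} \cite{Turcas} has recently deduced an ineffective
positive answer from the Bombieri--Lang conjecture. He also reports
\cite[\S1.4]{Turcas} an announcement by Alp\"oge of an unconditional answer,
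which does not include proofs. We use none of these results.

For curves over a totally real field that are semistable outside a fixed set,
Anni and Siksek \cite[Theorem 2]{AS} showed that non-surjectivity at a large
prime always comes from a congruence with one of finitely many CM curves. They
dispose of reducible representations by quoting a criterion of Freitas and
Siksek \cite{FS}, which rests on Merel's theorem \cite{Merel}. In the
irreducible case they prove that $E$ is modular by a modularity lifting
theorem, lower the level, compute the Hilbert eigenforms of the resulting
levels, eliminate those that are irrational or without CM, and pass from the
remaining forms back to elliptic curves.

In this paper we prove their theorem directly, with no Hilbert modular forms
and no separate irreducibility criterion. The argument needs only one real
place.

\begin{thm}\label{thm:main}
Let $K$ be a number field with a real embedding, for example a totally real
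field, and let $S$ be a finite set of primes of $K$. From $K$ and $S$ one can
effectively compute a constant $C_{K,S}$ and CM elliptic curves
$E_1,\dots,E_n$ over $K$ with the following property. Whenever $E/K$ is
semistable outside $S$, and $p>C_{K,S}$ is a prime for which $\rhobar_{E,p}$
is not surjective, we have $\rhobar_{E,p}\sim\rhobar_{E_i,p}$ for some $i$.
\end{thm}

Here is the idea. A non-surjective $\rhobar_{E,p}$ has an eigencharacter
$\theta$ over one of finitely many extensions $L/K$ of degree at most $2$.
Evaluating $\theta$ at one prime in each ray class shows that $L$ contains an
imaginary quadratic field $F$, and that $\theta(\fq)$ is always the reduction
of a generator of $\norm_{L/F}(\fq)$. The Frobenius elements of a curve $A$
with CM by $\OO_F$ have the same description. Two generators of an ideal differ
by a unit, and the units of $\OO_F$ are the automorphisms of $A$. Hence $E[p]$
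is the $p$-torsion of a twist of $A$. Complex conjugation allows us to define
both $A$ and the twist over $K$.

Apart from Merel's theorem, we use only class field theory and classical facts
about elliptic curves and $\GL_2(\F_p)$. Some torsion bound is unavoidable,
since Theorem~\ref{thm:main} itself bounds the prime torsion of the curves it
concerns.

Much of the method is older than \cite{AS}. Lemmas~\ref{lem:line}
and~\ref{lem:rec} are essentially due to Serre \cite[\S4.2]{Serre}, and the
argument for the first also occurs in \cite{AS}; we include both proofs. The
use of auxiliary primes of degree one to find $F$ and its Hilbert class field
is due to Momose \cite{Momose}, and was developed by David \cite{David},
Larson and Vaintrob \cite{LV}, and Banwait and Derickx \cite{BD}.
Proposition~\ref{prop:char} is a variant of their results, and two of these
are especially close. David \cite[Th\'eor\`eme II]{David} treats everywhere
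semistable curves over a Galois number field with $\rhobar_{E,p}$ reducible
over $\F_p$, and shows that for large $p$ the semisimplification comes from a
CM curve. Larson and Vaintrob \cite[Theorem 1]{LV} allow any curve and any
$\Fbar$-valued eigencharacter $\theta$, and match $\theta^{12}$ with the
twelfth power of a CM character, apart from one exceptional case. What we add
is a short argument that determines $\theta$ itself in the presence of
additive reduction, and the descent to $K$. These two steps make modularity
unnecessary.

\section{Images of mod $p$ representations}
We regard number fields as subfields of $\Qbar\subset\C$, and write $c$ for
complex conjugation. Let $V_E=E[p]\otimes\Fbar$. Its determinant is the
mod $p$ cyclotomic character $\chi$. We write $I_v$ for an inertia group at a
prime $v$. Frobenius elements are arithmetic, and reciprocity maps send
uniformizers to Frobenius elements.

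We shall need the following standard local facts; see
\cite[\S\S1.11, 1.12, 5.6]{Serre} and~\cite{ST}.

\begin{thm}\label{thm:local}
Let $E$ be an elliptic curve over a number field, let $v$ be a prime of that
field of norm $q$, and let $p\ge5$.
\begin{enumerate}
\item[(i)] If $v\nmid p$, then $g^{12}$ acts unipotently on $V_E$ for all
$g\in I_v$.
\item[(ii)] If $v\nmid p$ and $E$ is semistable at $v$, then $I_v$ acts
unipotently, and the characteristic polynomial of Frobenius is the reduction
of $X^2-aX+q$, for an integer $a$ with $a^2\le4q$ or $a=\pm(q+1)$.
\item[(iii)] If $v\mid p$ is unramified over $p$ and $E$ is semistable at
$v$, then $I_v$ acts on the semisimplification of $V_E|_{I_v}$ by the
characters $1,\omega^{p+1}$ or by $\omega,\omega^p$. Here $\omega$ is a
fundamental character of level $2$, of order $p^2-1$, and
$\omega^{p+1}=\chi|_{I_v}$ is the fundamental character of level $1$.
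\end{enumerate}
\end{thm}

\begin{lem}\label{lem:line}
Let $E/K$ be semistable outside $S$. Let $p\ge7$ be unramified in $K$ and lie
below no prime of $S$. If $\rhobar_{E,p}$ is not surjective, then $G_L$
stabilizes a line in $V_E$ for some extension $L/K$ of degree at most $2$ that
is unramified at all finite primes outside $S$.
\end{lem}
\begin{proof}
If $V_E$ is reducible, take $L=K$. Suppose it is irreducible, and let $G$ be
the image of $\rhobar_{E,p}$. As $\chi$ is surjective, $G$ does not contain
$\SL_2(\F_p)$. A subgroup of $\GL_2(\F_p)$ of order divisible by $p$ is
reducible or contains $\SL_2(\F_p)$ \cite[\S2.4]{Serre}, so $p\nmid\#G$.
Thus $I_v$ acts trivially for $v\notin S$, $v\nmid p$, by
Theorem~\ref{thm:local}(ii). For $v\mid p$ it acts tamely, hence through a
cyclic group $\langle g_v\rangle$. By (iii), the ratio of the eigenvalues of
$g_v$ has order $p\pm1\ge6$.

The projective image of $G$ is therefore not $A_4$, $S_4$ or $A_5$. Every other
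subgroup of order prime to $p$ normalizes a Cartan subgroup
\cite[\S2.6]{Serre}, so $G_K$ permutes a pair of lines in $V_E$. Let $G_L$ be
the kernel of this permutation action. A matrix that exchanges the lines has
trace $0$, and so eigenvalue ratio $-1$. Hence no $g_v$ exchanges them, and
$L/K$ is unramified above $p$ as well.
\end{proof}

\section{Isogeny characters}
In this section $L$ is any number field, $S$ is a finite set of primes of $L$,
and $E/L$ is semistable outside $S$. The prime $p>7$ is unramified in $L$ and
lies below no prime of $S$. We suppose that $G_L$ acts on a line in $V_E$
through a character
\[
\theta\;:\;G_L\rightarrow\Fbar^{\,*}.
\]
Let $\fm$ be the modulus consisting of $\prod_{v\in S}v^{1+2v(12)}$ and all the
real places of $L$. By Theorem~\ref{thm:local}(ii), $\theta$ is unramified away
from $p\fm$, so we may evaluate it on fractional ideals prime to $p\fm$.

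Fix a prime $\fP$ of $\Qbar$ above $p$, and identify its residue field
with $\Fbar$. Let $\Sigma$ be the set of embeddings $L\rightarrow\Qbar$, on
which $G_\Q$ acts transitively by composition. For $\Phi\subseteq\Sigma$ and
$x\in L^*$, put $x^\Phi=\prod_{\sigma\in\Phi}\sigma(x)$.

\begin{lem}\label{lem:rec}
There is a subset $\Phi\subseteq\Sigma$ such that
\begin{equation}\label{eqn:rec}
\theta(x\OO_L)\equiv x^\Phi\pmod{\fP}
\end{equation}
for all $x\in L^*$ prime to $p$ with $x\equiv1\pmod{\fm}$.
\end{lem}
\begin{proof}
View $\theta$ as an id\`ele class character with local components $\theta_v$,
so that $\prod_v\theta_v(x)=1$. The archimedean factors are $1$, as $x$ is
positive at the real places. For $v\in S$, Hensel's lemma shows that $x$ is the
twelfth power of a unit of $L_v$, so $\theta_v(x)=1$ by
Theorem~\ref{thm:local}(i). Hence
\[
\theta(x\OO_L)=\prod_{v\mid p}\theta_v(x)^{-1}.
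\]

Let $v\mid p$ have residue field $k_v$. By Theorem~\ref{thm:local}(iii),
$\theta|_{I_v}$ is trivial or is a fundamental character of level $m\le2$. In
the latter case it has order $p^m-1$. On units $\theta_v$ factors through
$k_v^*$, so $p^m-1$ divides $\#k_v^*$ and $\F_{p^m}\subseteq k_v$. The
reciprocity law for fundamental characters \cite[\S1.5]{Serre} then gives
\[
\theta_v(x)^{-1}=s\bigl(\norm_{k_v/\F_{p^m}}(x\bmod v)\bigr)
\]
for some embedding $s:\F_{p^m}\rightarrow\Fbar$. In every case, therefore,
$\theta_v(x)^{-1}$ is the product of the images of $x\bmod v$ under a fixed,
possibly empty, set of embeddings $k_v\rightarrow\Fbar$. As $p$ is unramified
in $L$, reduction modulo $\fP$ identifies $\Sigma$ with the disjoint union over
$v\mid p$ of the sets of all embeddings $k_v\rightarrow\Fbar$. The lemma
follows.
\end{proof}

The extreme cases $\Phi=\emptyset$ and $\Phi=\Sigma$ will be excluded by the
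following theorem.

\begin{thm}[Merel \cite{Merel}]\label{thm:merel}
Let $N\ge2$. If an elliptic curve over a number field of degree at most $N$
has a rational point of prime order $p$, then $p<N^{3N^2}$.
\end{thm}

\begin{prop}\label{prop:char}
There is an effectively computable constant $B_{L,S}$, depending only on $L$
and $S$, such that the following holds if $p>B_{L,S}$. There are an imaginary
quadratic field $F\subseteq L$ and a ring homomorphism
$r:\OO_F\rightarrow\Fbar$ such that, for every prime $\fq\nmid p\fm$ of $L$,
\begin{equation}\label{eqn:gen}
\norm_{L/F}(\fq)=\gamma\OO_F\quad\text{and}\quad\theta(\fq)=r(\gamma)
\qquad\text{for some }\gamma\in\OO_F.
\end{equation}
\end{prop}
\begin{proof}
We begin by defining the constant. Let $h$ be the order of the ray class group
modulo $\fm$. In each ray class choose a prime $\fl$ that is unramified and of
degree one over the rational prime $\ell$ below it. Such primes exist by
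Chebotarev's theorem, and so can be found by search. Call the set of chosen
primes $T$. For $\fl\in T$ write $\fl^h=\alpha_\fl\OO_L$ with
$\alpha_\fl\equiv1\pmod{\fm}$. Consider the finitely many algebraic integers
\begin{equation}\label{eqn:list}
\pi^h-\alpha_\fl^\Psi,
\end{equation}
where $\fl\in T$, $\Psi\subseteq\Sigma$, and $\pi$ is a root of $X^2-aX+\ell$
for an integer $a$ with $a^2\le4\ell$ or $a=\pm(\ell+1)$. Take $B_{L,S}$ larger
than the absolute values of the norms of these integers, larger than the primes
below $T$, and larger than $N^{3N^2}$ for $N=2h[L:\Q]$. Let $p>B_{L,S}$, and
let $\Phi$ be as in Lemma~\ref{lem:rec}.

Suppose $\Phi=\emptyset$. Then \eqref{eqn:rec} gives $\theta(\fq)^h=1$ for all
$\fq\nmid p\fm$, so $\theta^h=1$. Likewise $\Phi=\Sigma$ gives
$(\chi/\theta)^h=1$, since $\chi(x\OO_L)\equiv x^\Sigma$. In either case, over
an extension of $L$ of degree at most $h$, the module $V_E$ has a trivial
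one-dimensional submodule or quotient, and hence so does $E[p]$. Then $E$ or a
$p$-isogenous curve has a point of order $p$ over that extension, contrary to
Theorem~\ref{thm:merel}. Thus $\Phi\ne\emptyset,\Sigma$.

Let $\fl\in T$ and $\alpha=\alpha_\fl$. By Theorem~\ref{thm:local}(ii),
$\theta(\fl)$ is the reduction modulo $\fP$ of one of the roots $\pi=\pi_\fl$
allowed in \eqref{eqn:list}. By \eqref{eqn:rec}, $\fP$ divides
$\pi^h-\alpha^\Phi$, so the choice of $B_{L,S}$ forces this number to vanish.
As $\alpha^\Sigma=\ell^h$, we obtain
\begin{equation}\label{eqn:exact}
\pi^h=\alpha^\Phi,\qquad(\ell/\pi)^h=\alpha^{\Sigma\setminus\Phi}.
\end{equation}

Observe that $\alpha^\Psi$ determines $\Psi$. Indeed, let $\sigma\in\Sigma$ and
let $\lambda$ be a prime of $\Qbar$ above $\sigma(\fl)$. Since $L_\fl=\Q_\ell$,
no other embedding carries $\fl$ into $\lambda$, so $\lambda$ divides
$\alpha^\Psi$ if and only if $\sigma\in\Psi$. Now each $g\in G_\Q$ sends $\pi$
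to $\pi$ or to $\ell/\pi$, and sends $\alpha^\Phi$ to $\alpha^{g\Phi}$. Hence
\eqref{eqn:exact} yields
\[
g\Phi=\begin{cases}
\Phi&\text{if }g(\pi)=\pi,\\
\Sigma\setminus\Phi&\text{otherwise.}
\end{cases}
\]
The second case occurs, by transitivity, so $\pi\notin\Q$. This excludes
$a=\pm(\ell+1)$, and $F=\Q(\pi)$ is imaginary quadratic. Moreover $G_F$ is the
stabilizer of $\Phi$, so $F$ does not depend on $\fl$. An element of $G_L$
fixes the inclusion $L\subset\Qbar$, which is a member of $\Sigma$, and so it
cannot exchange $\Phi$ with its complement. Thus $F\subseteq L$.

The group $G_F$ has two orbits on $\Sigma$, namely the fibres of restriction
to $F$, and $\Phi$ must be one of them. So there is $\tau\in\Gal(F/\Q)$ with
$\tau(x^\Phi)=\norm_{L/F}(x)$ for all $x\in L^*$. By \eqref{eqn:exact},
$\tau(\pi_\fl)^h$ generates $\norm_{L/F}(\fl)^h$, and so $\tau(\pi_\fl)$
generates $\norm_{L/F}(\fl)$. Define $r(y)=\tau(y)\bmod\fP$. Given
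$\fq\nmid p\fm$, write $\fq=x\fl$ with $\fl\in T$ and $x\equiv1\pmod{\fm}$;
note that $x$ is prime to $p$. Then $\gamma=\tau(x^\Phi\pi_\fl)$ generates
$\norm_{L/F}(\fq)$, and $r(\gamma)=\theta(x\OO_L)\theta(\fl)=\theta(\fq)$
by \eqref{eqn:rec}.
\end{proof}

\section{Complex multiplication and twists}\label{sec:cm}
Let $F$ be an imaginary quadratic field, and let $j_F$ be the $j$-invariant of
$\C/\OO_F$. It is real, because the lattice $\OO_F$ is stable under $c$. We
recall the main results of the classical theory.

\begin{thm}[{\cite[Chapter II]{Silverman}, \cite[\S5]{Rubin}}]\label{thm:cm}
The Hilbert class field of $F$ is $F(j_F)$. Let $A$ be an elliptic curve over a
number field $K$ with $j(A)=j_F$, and let $y\mapsto[y]$ be the isomorphism
$\OO_F\rightarrow\End_{\Qbar}(A)$ for which $[y]$ multiplies invariant
differentials by $y$.
\begin{enumerate}
\item[(i)] For $g\in G_K$ we have $g\circ[y]=[g(y)]\circ g$ on $A(\Qbar)$.
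\item[(ii)] If $\fq\nmid p$ is a prime of $L=KF$ at which $A$ has good
reduction, then Frobenius at $\fq$ acts on $A[p]$ as $[\delta]$, for some
generator $\delta$ of $\norm_{L/F}(\fq)$.
\end{enumerate}
\end{thm}

Write $A$ as $Y^2=X^3+a_4X+a_6$, and let $w=\#\OO_F^*\in\{2,4,6\}$. For
$d\in K^*$ define the twist
\[
A_d\;:\;Y^2=X^3+d^{4/w}a_4X+d^{6/w}a_6 .
\]
This makes sense because $a_6=0$ if $w=4$, and $a_4=0$ if $w=6$. The curve
$A_d$ has CM, and up to $K$-isomorphism depends only on $d$ modulo $w$-th
powers. If $u^w=d$, then $(X,Y)\mapsto(u^2X,u^3Y)$ identifies $A$ with $A_d$
over $\Qbar$. Since $[\zeta](X,Y)=(\zeta^{-2}X,\zeta^{-3}Y)$ for
$\zeta\in\OO_F^*$, we find that under this identification
\begin{equation}\label{eqn:twist}
\text{$g\in G_K$ acts on $A_d[p]$ as $[u/g(u)]\circ g$ acts on $A[p]$.}
\end{equation}

For a finite set $S$ of primes of $K$, let
\[
K(S,w)=\{d\in K^*/K^{*w}\;:\;w\mid v(d)\text{ for all primes }v\notin S\}.
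\]
This group is finite. Like the ray class groups used above, it can be computed
from class groups and unit groups; see \cite{Cohen}.

\section{Proof of Theorem~\ref{thm:main}}
We may assume that $K\subset\R$, so that $c\in G_K$. We first write down the
curves and the constant. Let $\cL$ be the set of extensions of $K$ of degree at
most $2$ that are unramified at all finite primes outside $S$. It is finite and
computable, as its members have the form $K(\sqrt d)$ with $d\in K(S,2)$.
Consider the finitely many imaginary quadratic fields $F$ that lie in a member
of $\cL$ and satisfy $j_F\in K$. For each of them choose a curve $A/K$ with
invariant $j_F$, and let $S_F$ be the union of $S$ and the bad primes of $A$.
The curves $E_1,\dots,E_n$ are the twists
\[
A_d,\qquad d\in K(S_F,w),\quad w=\#\OO_F^*,
\]
for all these $F$. Take $C_{K,S}\ge7$ larger than the primes below $S$ and the
sets $S_F$, and, for every $L\in\cL$, larger than the primes ramified in $L$
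and the constant $B_{L,S_L}$. Here $S_L$ is the set of primes of $L$ above $S$.

Now let $E/K$ be semistable outside $S$, let $p>C_{K,S}$, and suppose that
$\rhobar_{E,p}$ is not surjective. As $K$ has no imaginary quadratic subfield,
Proposition~\ref{prop:char} shows that $G_K$ stabilizes no line in $V_E$. By
Lemma~\ref{lem:line}, there is a quadratic extension $L\in\cL$ such that $G_L$
has an eigenvector $e\in V_E$, with character $\theta$ say.
Proposition~\ref{prop:char}, applied over $L$, supplies $F\subseteq L$ and $r$.
Thus $L=KF$ and $G_K=G_L\cup G_Lc$.

By \eqref{eqn:gen}, almost all primes of $L$ have principal norm to $F$, so
their Frobenius elements act trivially on the Hilbert class field $F(j_F)$. By
Chebotarev's theorem this field is contained in $L$. Hence $j_F\in L\cap\R=K$,
and $F$ is one of the fields considered above. Let $A$ be the curve chosen for
it.

We next choose bases of $V_E$ and $V_A$. The vector $ce$ is also an eigenvector
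for $G_L$, and it is independent of $e$ because $G_K$ stabilizes no line. Let
$\rho(g)$ be the matrix of $g\in G_K$ in the basis $e,ce$. Let $D$ be the
discriminant of $F$, which is prime to $p$. On $V_A$ the operator $[\sqrt D]$
has square $D$ and anticommutes with $c$. It therefore has two eigenlines, with
eigenvalues $\pm r(\sqrt D)$, and $c$ exchanges them. Let $e'$ be an
eigenvector for $r(\sqrt D)$, and let $\rho'(g)$ be the matrix of $g$ in the
basis $e',ce'$. In this basis $[y]$ has matrix
\[
\Delta(y)=\begin{pmatrix}r(y)&0\\0&r(\overline y)\end{pmatrix}
\quad(y\in\OO_F),
\qquad\text{and}\qquad
\rho(c)=\rho'(c)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]

We claim that for every $g\in G_K$ there is $\xi_g\in\OO_F^*$ such that
\begin{equation}\label{eqn:cocycle}
\rho(g)=\Delta(\xi_g)\,\rho'(g).
\end{equation}
Since $\rho(c)=\rho'(c)$, it is enough to treat $g\in G_L$. By Chebotarev's
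theorem we may take $g$ to be a Frobenius element at a prime $\fq$ of $L$ not
above $p$ or $S_F$. With $\gamma$ as in \eqref{eqn:gen}, the matrix $\rho(g)$
is diagonal, with first entry $r(\gamma)$ and determinant
$\chi(g)=r(\gamma\overline\gamma)$. Thus $\rho(g)=\Delta(\gamma)$. By
Theorem~\ref{thm:cm}(ii), $\rho'(g)=\Delta(\delta)$ where
$\delta\OO_F=\gamma\OO_F$. The claim holds with $\xi_g=\gamma/\delta$.

As $p\nmid w$, the map $r$ is injective on $\OO_F^*$. So $\xi_g$ is unique and
depends continuously on $g$. Theorem~\ref{thm:cm}(i) says that
$\rho'(g)\Delta(y)=\Delta(g(y))\rho'(g)$, and so \eqref{eqn:cocycle} gives
$\xi_{gg'}=\xi_g\,g(\xi_{g'})$. By Hilbert's Theorem 90 there is $u\in\Qbar^*$
with $\xi_g=u/g(u)$ for all $g\in G_K$. Since $\xi_g^w=1$, we have
$d=u^w\in K^*$. Comparing \eqref{eqn:twist} with \eqref{eqn:cocycle}, we see
that $V_E\cong V_{A_d}$. Representations over $\F_p$ that become isomorphic
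over $\Fbar$ are already isomorphic (Noether--Deuring), so
\[
\rhobar_{E,p}\sim\rhobar_{A_d,p}.
\]

It remains to check that $A_d$ is on our list. Let $v\notin S_F$ be a prime
of $K$. Then $I_v\subseteq G_L$, and on $G_L$ we have
$r\circ\xi=\theta/\theta'$, where $\theta'$ is the character of $G_L$ on $e'$.
If $v\nmid p$, both characters are trivial on $I_v$. If $v\mid p$, then
Theorem~\ref{thm:local}(iii), applied to $E$ and $A$, shows that
$\theta/\theta'=\omega^k$ on $I_v$ with $|k|\le p+1$. As $\xi^w=1$, the integer
$wk$ is divisible by $p^2-1$. But $|wk|\le6(p+1)<p^2-1$, so $k=0$. In both
cases $\xi$ is trivial on $I_v$. Thus $I_v$ fixes $u$, and so $w\mid v(d)$.
Hence $d\in K(S_F,w)$, as required. \qed

\medskip

\noindent\textbf{Remark.}
The list may be empty, and then $\rhobar_{E,p}$ is surjective for all
$p>C_{K,S}$. This happens when $K$ has odd degree and $S=\emptyset$. Indeed, a
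rational prime that ramifies in $F$ lies below some prime of $K$ with odd
ramification index, and $KF/K$ is ramified there.

\end{document}
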